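\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\vspace{\baselineskip}\noindent\textsc{#1}\ }
\newcommand{\gap}{\par\vspace{\baselineskip}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textsc{Rolling a fair die with one coin or two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fair die with $n$ faces must be simulated exactly, within a fixed number of flips, using coins whose biases we may choose. At least $\log_2 n$ flips are necessary, and $O(\log n)$ are known to suffice. We determine the leading constant of the worst case for every number of coins. One coin, whatever its real bias, needs $\log_2 n+\log_2\rad(n)-O(\log\log n)$ flips, where $\rad(n)$ is the product of the primes dividing $n$. The optimum is therefore $2\log_2 n\pm O(\log\log n)$ for every squarefree $n$ and for almost all $n$. With two coins, $\log_2 n+O(\sqrt{\log n})$ flips suffice for every $n$.
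\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that a prize must be awarded by lot to one of $n$ claimants, where (i)~each claimant is owed a chance of exactly $\frac1n$, (ii)~the only source of randomness is flipping coins, and (iii)~the drawing must end within a number of flips announced in advance. A fair coin cannot do this unless $n$ is a power of two. The usual remedy is to discard some outcomes and start over, which violates the third requirement. Feldman, Impagliazzo, Naor, Nisan, Rudich, and Shamir (1993) showed that all three requirements can be met in $O(\log n)$ flips, either with two suitable rational coins or with one suitable irrational coin.

How many flips are really needed? Throughout, logarithms are in base two. Since $d$ flips have at most $2^d$ outcomes, $\log n$ flips are necessary. To our knowledge, it has remained open whether this bound can be approached with one coin, or with any fixed number of coins. We answer both questions. The answers can be seen by comparing two problems in which $n$ is a large prime.

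\head{Problem 1:} The organizer may mint one coin, with any real bias she likes.

\head{Problem 2:} The organizer may mint two coins, but both biases must be rational.

\gap A real number can encode any amount of information, so one might expect the first organizer to do at least as well as the second. In fact she needs twice as long. The optimal number of flips is $(2+o(1))\log n$ in Problem~1 (Theorem~1 and Proposition~1), and it is $(1+o(1))\log n$ in Problem~2 (Theorem~2). Further coins cannot improve the leading term.

The reason is that the coins have two jobs. They must produce $n$ distinct outcomes, and they must divide by the primes that occur in $n$. If one coin does both, then its odds are an algebraic number whose minimal polynomial is congruent to a power of $1+t$ modulo each of these primes. We show that such a polynomial is large in the sense of Mahler measure, and that its size must be paid for on top of the $\log n$ flips that produce the outcomes. With two coins the jobs can be separated. A nearly fair coin produces the outcomes, and a very unfair coin does the division in a short final stage.

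\subsection{Related literature}

We first fix ideas with the smallest interesting die.

\head{Example 1:} Let $n=3$, and flip a coin of bias $p$ four times. Give the two constant strings to face~1. The other strings come in groups of $4$, $6$, and $4$ according to the number of heads; split each group evenly between faces 2 and~3. The die is fair if $p^4+(1-p)^4=\frac13$, and by continuity this holds for some $p\in(0,\frac12)$.

\begin{table}[h]
\footnotesize\centering
\begin{tabular}{l|c|c|c}
coins & earlier lower bound & earlier upper bound & this paper\\ \hline
\rule{0pt}{3ex}one ($n$ squarefree) & $\log n$ & $O(\log n)$ & $2\log n\pm O(\log\log n)$\\
two (every $n$) & $\log n$ & about $2\log n$ & $\log n+O(\sqrt{\log n})$
\end{tabular}
\caption{\footnotesize {\it Worst-case flips for a fair die with $n$ faces.} The biases may depend on $n$. The earlier upper bounds are from Feldman et al.\ (1993) and Gargano and Vaccaro (1999).}
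\end{table}

\head{No deadline.} If a procedure only has to stop with probability one, then any coin can simulate any die (von Neumann, 1951). In that model the expected number of flips is governed by entropy (Knuth and Yao, 1976; Han and Hoshi, 1997), and the prime factors of $n$ do not affect the leading term.

\head{One coin.} Feldman et al.\ (1993) showed that one rational coin cannot meet a deadline unless $n$ is a power of two, while one irrational coin can. See also Szalkai and Velleman (1993) and Uehara (1995) for simulation by a single coin. The construction behind Example~1 comes from this literature. Our Proposition~1 is that construction with the rounding errors counted carefully, and we claim no novelty for it. Our contribution for one coin is the matching lower bound.

\head{Several coins.} Itoh (1996) showed that $\lceil\log n\rceil$ flips suffice when the number of coins may be as large as the number of ones in the binary expansion of $n$. Gargano and Vaccaro (1999) studied simulation with few coins, in the worst case and on average. The two-coin procedures that we know of use about $2\log n$ flips for general $n$.

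\head{Several dice.} Feldman et al.\ (1993) also give a trade-off between the number of flips and the number of biases when the same coins must serve all dice up to a given size. Our theorems apply to any finite set of dice. We record the consequence for all dice up to a given size in Corollary~3, without claiming priority for its orders of growth.

\head{Technique.} Lemma~2 is a variant of Mahler's (1961) inequality between the measure of a polynomial and that of its derivative; we prove the form that we need. The idea that congruences force a large Mahler measure is familiar from work on Lehmer's problem, such as Borwein, Dobrowolski, and Mossinghoff (2007). Our two-coin procedure lines up strings and cuts the line, as in the interval algorithm of Han and Hoshi (1997). It also uses digit expansions in a rational base, as in Akiyama, Frougny, and Sakarovitch (2008).

\section{Problems}

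\subsection{Purses}

The organizer begins by minting her coins.

\head{Definition:} A {\it coin} is a number $p\in(0,1)$, its probability of heads. Its {\it odds} are $\frac{p}{1-p}$. A {\it purse} is a nonempty finite set of coins.

\gap Each coin may be flipped any number of times, and all flips are independent. Our lower bounds allow arbitrary real biases.

\subsection{Menus}

It takes no extra work to let one purse serve several dice.

\head{Definition:} A {\it menu} is a nonempty finite set $\mathcal N$ of integers that are at least two. We associate three numbers with a menu.
\begin{itemize}
\item Its {\it size} $n$ is its largest member.
\item Its {\it denominator} $L$ is the least common multiple of its members.
\item Its {\it radical} $R$ is the product of the distinct primes that divide $L$.
\end{itemize}
For the menu $\{n\}$, we have $L=n$ and $R=\rad(n)$.

\section{Solutions}

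\subsection{Procedures}

The organizer may choose each coin after seeing the earlier flips.

\head{Definition:} Fix a purse and an integer $m\geq2$. A {\it procedure} is a finite rooted binary tree in which (i)~each internal node is labeled by a coin from the purse, with one outgoing edge for heads and one for tails, and (ii)~each leaf is labeled by a {\it face} in $\{1,\dots,m\}$. The procedure {\it rolls $m$} if, starting from the root and flipping the indicated coins, each face is reached with probability exactly $\frac1m$.

\head{Definition:} Fix a menu $\mathcal N$ and an integer $k\geq1$. We let $\cost_k(\mathcal N)$ denote the least $d$ for which some purse of at most $k$ coins has, for each $m\in\mathcal N$, a procedure of depth at most $d$ that rolls $m$. We write $\cost_k(n)$ for $\cost_k(\{n\})$.

\gap Counting leaves gives $\cost_k(\mathcal N)\geq\log n$.

\subsection{Tallies}

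With one coin there is nothing to choose, so a procedure of depth at most $d$ can be padded to make exactly $d$ flips. It is then an assignment of the $2^d$ strings to faces.

\head{Definition:} Fix such an assignment. The {\it tally} of a face is the polynomial $A\in\Z[t]$ in which the coefficient of $t^k$ is the number of strings with $k$ heads that are assigned to the face.

\head{Lemma 1:} Suppose that $d$ flips of a coin with odds $\theta$ roll $m$. Then the tallies sum to $(1+t)^d$, and each tally $A$ satisfies $mA(\theta)=(1+\theta)^d$.

\head{Proof:} There are $\binom dk$ strings with $k$ heads, and each has probability $\theta^k/(1+\theta)^d$.~$\blacksquare$

\head{Example 1 (Revisited):} Face~1 has tally $1+t^4$, and the other faces have tally $2t+3t^2+2t^3$. The odds are thus a root of $1-2t-3t^2-2t^3+t^4$. Modulo three, this polynomial equals $(1+t)^4$. We will see that such a congruence is unavoidable.

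\section{Flipping costs}

\subsection{One coin}

We start with the upper bound.

\head{Proposition 1:} For each menu, $\cost_1(\mathcal N)\leq\log(nL)+\log\log(nL)+3$.

\head{Proof:} If $n=2$, flip a fair coin once. Otherwise $Q\equiv L(n-1)/n$ is an integer with $Q\geq2$. Let $x\equiv\log(nL)\geq 2$ and $d\equiv\lceil x+\log x\rceil+2$. Then $d+1\leq4x$, so $2^d\geq4x\cdot nL\geq(d+1)nL$. Define
\[
G_k\equiv\Big\lfloor\tbinom dk\big/Q\Big\rfloor\qquad\text{and}\qquad\gamma(p)\equiv\sum_{k=0}^dG_k\,p^k(1-p)^{d-k}.
\]
We have $\gamma(0)=0$ and $\gamma(\frac12)\geq\frac1Q-\frac{d+1}{2^d}\geq\frac1Q-\frac1{nL}\geq\frac1L$. Hence some $p\in(0,\frac12]$ satisfies $\gamma(p)=\frac1L$.

Let $m\in\mathcal N$. For each $k$, give each of the first $m-1$ faces $\frac LmG_k$ strings with $k$ heads. There are enough strings because $(m-1)\frac Lm\leq Q$. Each of these faces has probability $\frac1m$. The last face takes the remaining strings, so it has probability $\frac1m$ too.~$\blacksquare$

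\gap The lower bound has the radical in place of the denominator.

\head{Theorem 1 (Main result):} For each menu,
\[
\cost_1(\mathcal N)\geq\log(nR)-4\log\log(nR)-10 .
\]

The proof is in Appendix~2. The radical cannot be replaced by the denominator here, since a fair coin rolls $2^d$ in $d$ flips. For most dice, however, the two are close.

\head{Corollary 1:} If $\rad(n)\geq n/\log n$, then
\[
2\log n-5\log\log n-14\ \leq\ \cost_1(n)\ \leq\ 2\log n+\log\log n+4 .
\]
The hypothesis holds for every squarefree $n\geq2$, and for a set of integers of density one.

\head{Proof:} The bounds follow from Theorem~1 and Proposition~1, because $n^2/\log n\leq nR\leq nL=n^2$. For the density, write $n=k^2u$ with $u$ squarefree, so that $n/\rad(n)\leq k^2$. For fixed $y$, the integers with $n/\rad(n)>y$ then have upper density at most $\sum_{k>\sqrt y}k^{-2}$. This tends to zero as $y$ grows.~$\blacksquare$

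\subsection{Two coins}

A second coin reduces the overhead to its square root.

\head{Theorem 2:} For each menu,
\[
\cost_2(\mathcal N)\leq\log n+17\sqrt{\log L}+158,
\]
and both coins can be taken to be rational.

\gap The proof is in Appendix~3. We have not tried to optimize the constants. Together with Corollary~1, the theorem settles the leading term of the worst case for every number of coins.

\head{Corollary 2:} We have $\limsup_{n\to\infty}\cost_1(n)/\log n=2$, and the ratio tends to $2$ along the squarefree integers. For each $k\geq2$, we have $\lim_{n\to\infty}\cost_k(n)/\log n=1$.

\subsection{Proof discussion}

The lower bound needs a notion of size that is multiplicative, so that a small polynomial cannot have a large integer factor.

\head{Definition:} For a nonzero polynomial $g$ and a radius $\rho>0$, the {\it Mahler measure of $g$ at radius $\rho$} is
\[
\M_\rho(g)\equiv\exp\Big(\frac1{2\pi}\int_0^{2\pi}\ln\big|g(\rho e^{i\varphi})\big|\,d\varphi\Big).
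\]
The {\it lowest term} of $g$ is its nonzero monomial of least degree.

\head{Observation:} We have (i)~$\M_\rho(gh)=\M_\rho(g)\M_\rho(h)$, (ii)~$\M_\rho(g)\leq\max_{|t|=\rho}|g(t)|$, and (iii)~if the lowest term of $g$ is $ct^\nu$, then $\M_\rho(g)\geq|c|\rho^\nu$. The first two follow from the definition, and the third is Jensen's formula applied to $g/t^\nu$.

\gap The powers of $1+t$ have huge coefficients, yet their measure at radius at most one is $1$. The key lemma says that a polynomial cannot depart from such a power by a large first step and still have small measure.

\head{Lemma 2:} Let $d\geq1$ and $0\leq\ell\leq d$ be integers. Let $g\neq(1+t)^\ell$ be a real polynomial of degree at most $d$ with $g(0)=1$, and let $ct^\nu$ be the lowest term of $g-(1+t)^\ell$. Then for each $\rho\in(0,1]$,
\[
\M_\rho(g)\geq\frac{|c|\rho^\nu}{16d^2}.
\]

The proof is in Appendix~1. To see how it is used, let $f$ be the minimal polynomial of the odds. This polynomial is congruent to a power of $1+t$ modulo $R$, so by Lemma~2 its measure at radius one is at least about $R$. It also divides the difference of any two tallies. If the coin is nearly fair, then each face owns about $2^d/n$ strings, and so $2^d/n$ is at least about $R$.

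For an unfair coin this argument fails, because a face can own a great many unlikely strings. We therefore compare two degrees: the degree at which $f$ first departs from a power of $1+t$, and the lowest degree in the tally $B$ of a face with few strings. If $f$ departs no later than $B$ begins, we repeat the argument on the circle through the odds. Otherwise, the cofactor of $f$ in $(1+t)^d-nB$ departs from a power of $1+t$ by a multiple of $n$. Lemma~2 then applies to both factors, and their measures multiply to about $nR$ or more.

For the upper bound, we flip a nearly fair coin a little more than $\log n$ times. We then line up the strings and cut the line into equal parts. Each cut requires a few strings to be split in a prescribed ratio, whose denominator has more than $\log n$ bits. The point is to do this quickly. If the odds are $(2^s+1)/2^s$, then $O(s)$ flips already realize a range of probabilities with about $s^2$ bits of precision. A very unfair second coin then combines $O(s)$ such probabilities as the digits of one number, and its denominator supplies the factor $L$. Taking $s$ near $\sqrt{\log L}$ gives the theorem.

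\section{Further results}

\subsection{A lower bound for two coins}

The square root in Theorem~2 cannot be removed for general menus.

\head{Theorem 3:} For each menu, $\cost_2(\mathcal N)\geq\sqrt{(\log R)/10}$.

\gap The proof is in Appendix~4. Thus if $L$ is squarefree, then $\cost_2(\mathcal N)$ has order $\log n+\sqrt{\log L}$.

\subsection{All dice up to a given size}

For the menu $\{2,\dots,n\}$, the prime number theorem shows that $\log R$ and $\log L$ are both $(1+o(1))\,n/\ln2$. Proposition~1 and Theorems~1--3 then give the following.

\head{Corollary 3:} As $n\to\infty$,
\[
\cost_1(\{2,\dots,n\})=(1+o(1))\frac n{\ln2}\qquad\text{and}\qquad\cost_2(\{2,\dots,n\})=\Theta(\sqrt n).
\]

\section{Discussion}

When a fair lottery must be exact and must end on time, the number of coins matters at first order only once. A single coin takes twice as many flips as counting would suggest, however its bias is chosen. Two coins take essentially no more than counting would suggest.

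We leave two gaps. First, our one-coin bounds for a single die differ by $\log(n/\rad(n))$ plus lower-order terms, so we do not determine $\cost_1(n)$ when $n$ has a very large square factor. For example, we do not know whether $\cost_1(3^a)$ is asymptotic to $\log 3^a$. Second, for a single die and two coins, we do not know the true order of the overhead $\cost_2(n)-\log n$. Theorem~3 gives no information about it.

\appendix
\setcounter{secnumdepth}{0}

\section{Appendix 1}

This appendix proves Lemma~2.

\head{Proof:} Define $u\equiv t(1+t)g'-\ell\,t\,g$. We bound $\M_\rho(u)$ from both sides.

\head{Step 1:} {\it We have $\M_\rho(u)\geq|c|\rho^\nu$.}

\gap The linear map $g\mapsto u$ sends $(1+t)^\ell$ to zero. Since $g(0)=1$, we have $\nu\geq1$, so the lowest term of $u$ is $\nu ct^\nu$. Part~(iii) of the Observation gives the claim.

\head{Step 2:} {\it We have $\M_\rho(u)\leq16d^2\M_\rho(g)$.}

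\gap List the roots $\alpha_j$ of $g$ with multiplicity. There are at most $d$ of them, and
\[
\frac ug=(1+t)\sum_j\frac t{t-\alpha_j}-\ell t .
\]
The square root is subadditive, so on the circle $|t|=\rho\leq1$ we have
\[
\Big|\frac ug\Big|^{1/2}\leq\sqrt2\sum_j\Big|1-\frac{\alpha_j}t\Big|^{-1/2}+\sqrt d .
\]
Let $t$ be uniform on this circle. Then $\alpha_j/t=\beta e^{i\varphi}$, where $\beta\geq0$ is fixed and $\varphi$ is uniform. Moreover, $|1-\beta e^{i\varphi}|=|e^{-i\varphi}-\beta|\geq|\sin\varphi|$. Since $\sin\varphi\geq2\varphi/\pi$ on $[0,\frac\pi2]$, the mean of $|\sin\varphi|^{-1/2}$ is at most $\int_0^1x^{-1/2}\,dx=2$.

It follows that the mean of $|u/g|^{1/2}$ is at most $2\sqrt2\,d+\sqrt d\leq4d$. The geometric mean of the same function is $(\M_\rho(u)/\M_\rho(g))^{1/2}$, and it cannot exceed the mean. This proves the claim, and the two steps together prove the lemma.~$\blacksquare$

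\section{Appendix 2}

This appendix proves Theorem~1.

\head{Proof:} Suppose that $d$ flips of one coin roll each member of the menu. After exchanging heads and tails if necessary, the odds satisfy $0<\theta\leq1$. We show that $768\,d^4\,2^d\geq nR$.

\head{Step 1:} {\it Select two tallies.}

\gap Consider the procedure that rolls $n$. Let $A$ be the tally of the face that owns the all-tails string. Among the other $n-1$ faces, choose one with the fewest strings, and let $B$ be its tally. Then
\[
A(0)=1,\qquad B(0)=0,\qquad B(1)\leq\frac{2^d}{n-1}.
\]
Let $bt^\mu$ be the lowest term of $B$, so that $b\geq1$ and $\mu\geq1$. By Lemma~1 and $\theta\leq1$,
\[
\frac{(1+\theta)^d}n=B(\theta)\leq\theta^\mu B(1)\leq\frac{\theta^\mu2^d}{n-1}.
\]
Therefore
\begin{equation}\label{eq:mu}
\theta^\mu\geq\frac{(1+\theta)^d}{2^{d+1}}.
\end{equation}

\head{Step 2:} {\it Introduce the minimal polynomial $f$, and bound its measure from above.}

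\gap The polynomial $A-B$ has constant term $1$ and vanishes at $\theta$, so $\theta$ is algebraic. Let $f\in\Z[t]$ be its primitive minimal polynomial, with sign chosen so that $f(0)>0$. Let $\ell\leq d$ be its degree. By Gauss's lemma, $f$ divides in $\Z[t]$ every integer polynomial that vanishes at $\theta$.

In particular, $f$ divides $A-B$. Hence $f(0)=1$, and the cofactor also has constant term $1$. The cofactor thus has measure at least $1$. Because tallies have nonnegative coefficients,
\begin{equation}\label{eq:upper}
\M_\theta(f)\leq\M_\theta(A-B)\leq A(\theta)+B(\theta)=\frac{2(1+\theta)^d}n.
\end{equation}

\head{Step 3:} {\it We have $f\equiv(1+t)^\ell\pmod R$.}

\gap In the procedure that rolls $n$, take the tally of the face that owns the all-heads string, and subtract the tally of any other face. The result is monic and vanishes at $\theta$. So the leading coefficient of $f$ is $\pm1$.

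Let $q$ be a prime that divides $L$. Then $q$ divides some $m\in\mathcal N$. Let $A'$ be a tally of the procedure that rolls $m$. By Lemma~1, $f$ divides $(1+t)^d-mA'$, so modulo $q$ it divides $(1+t)^d$. Modulo $q$, the polynomial $f$ still has degree $\ell$ and constant term $1$. It must therefore equal $(1+t)^\ell$ modulo $q$. As this holds for each such $q$, the claim follows.

\head{Step 4:} {\it Bound the measure of $f$ from below.}

\gap Since $f$ has a positive root, $f\neq(1+t)^\ell$. Let $ct^\nu$ be the lowest term of $f-(1+t)^\ell$. By Step~3 we have $|c|\geq R$, so by Lemma~2,
\begin{equation}\label{eq:lower}
\M_\rho(f)\geq\frac{R\rho^\nu}{16d^2}\qquad\text{for each }\rho\in(0,1].
\end{equation}

\head{Step 5:} {\it Conclude.}

\head{Case 1:} $\nu\leq\mu$. Then $\theta^\nu\geq\theta^\mu$. Combining \eqref{eq:upper}, \eqref{eq:lower} at $\rho=\theta$, and \eqref{eq:mu}, we obtain
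\[
\frac{2(1+\theta)^d}n\geq\frac{R}{16d^2}\cdot\frac{(1+\theta)^d}{2^{d+1}}.
\]
Thus $64\,d^2\,2^d\geq nR$.

\head{Case 2:} $\nu>\mu$. By Lemma~1, we can write $(1+t)^d-nB=fh$ with $h\in\Z[t]$. Here $h(0)=1$ and $h$ has degree at most $d$. Modulo $t^{\mu+1}$, we have $f\equiv(1+t)^\ell$ and $B\equiv bt^\mu$, and $1+t$ is invertible. Hence
\[
h\equiv(1+t)^{d-\ell}-nb\,t^\mu\pmod{t^{\mu+1}}.
\]
So the lowest term of $h-(1+t)^{d-\ell}$ is $-nb\,t^\mu$, and Lemma~2 gives $\M_1(h)\geq n/(16d^2)$. With \eqref{eq:lower} at $\rho=1$, this yields
\[
\frac{nR}{256d^4}\leq\M_1(fh)\leq2^d+nB(1)\leq3\cdot2^d .
\]

In both cases $768\,d^4\,2^d\geq nR$, so $d\geq\log(nR)-4\log d-10$. If $d\leq\log(nR)$, this implies the stated bound. If $d>\log(nR)$, the stated bound holds trivially.~$\blacksquare$

\section{Appendix 3}

This appendix proves Theorem~2. Fix a menu, and define
\begin{align*}
s&\equiv\max\{10,\lceil\sqrt{\log L}\,\rceil\}, & N&\equiv\lceil\log n\rceil+7s+4, & r&\equiv3s,\\
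b&\equiv2^s, & a&\equiv b+1, & c&\equiv a+b,\\
Z&\equiv L(ab)^s, & D&\equiv L(ab)^N.
\end{align*}
The {\it first coin} has bias $a/c$, and the {\it second coin} has bias $1/Z$.

We will use three facts about these numbers. Since $n\leq L\leq2^{s^2}$, we have $N\leq s^2+7s+4$. Since $s\geq10$, it follows that
\begin{equation}\label{eq:facts}
(a/b)^N\leq\exp(N/2^s)\leq\tfrac54,\qquad Z\leq a^r,\qquad D(ab)^{2s}\text{ divides }Z^r.
\end{equation}
The second fact uses $L\leq a^s$, and the third uses $N+2s\leq3s^2$.

We first show that the two coins can split a string quickly and with great precision.

\head{Lemma 3:} There is $\eta\in[2^{-7s},\frac13]$ such that each multiple of $1/D$ in $[\eta,2\eta]$ is the probability of an event that can be decided in at most $10s$ flips.

\head{Proof:} Define $\delta\equiv(ab)^{2s}/c^{7s}$, $U\equiv ra^{r+1}$, and $\eta\equiv U\delta$.

\head{Step 1:} {\it For each integer $T\in[U,3U]$, some event in $7s$ flips of the first coin has probability $T\delta$.}

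\gap Let $j\in\{0,\dots,r\}$. A string with $2s+j$ heads has probability $\delta a^jb^{r-j}$. The number of such strings is $\binom{7s}{2s+j}\geq\binom{7s}{2s}\geq2^{2s}$. It is therefore enough to write
\[
T=\sum_{j=0}^rx_ja^jb^{r-j}\qquad\text{with integers }0\leq x_j\leq2^{2s}.
\]
Because $a$ and $b$ are coprime, we can choose $x_r,x_{r-1},\dots,x_1\in\{0,\dots,b-1\}$ in turn so that $T-\sum_{i\geq j}x_ia^ib^{r-i}$ is divisible by $b^{r-j+1}$ for each $j\geq1$. What remains is $x_0b^r$ for an integer $x_0$.

The terms with $j\geq1$ sum to at most $rba^r\leq U\leq T$, so $x_0\geq0$. By \eqref{eq:facts},
\[
x_0\leq\frac{3U}{b^r}=3ra\Big(\frac ab\Big)^r\leq4ra=12s(2^s+1)\leq2^{2s}.
\]

\head{Step 2:} {\it We have $2^{-7s}\leq\eta\leq\frac13$.}

\gap By Step~1, $3\eta=3U\delta$ is a probability. Using $b\leq a$, $c\leq2a$, and \eqref{eq:facts}, we also have $\eta\geq ra(b/c)^{7s}\geq ra\cdot2^{-7s}(b/a)^{7s}\geq2^{-7s}$.

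\head{Step 3:} {\it Conclude.}

\gap Let $x\in[\eta,2\eta]$ be a multiple of $1/D$, and let $y\equiv x/\delta\in[U,2U]$. By \eqref{eq:facts}, $Z^ry$ is an integer. So we can write $y=y_0+\sum_{i=1}^ry_iZ^{-i}$, where $y_0=\lfloor y\rfloor$ and $y_i\in\{0,\dots,Z-1\}$ for $i\geq1$.

Flip the second coin until it shows tails or has been flipped $r$ times, and let $J$ be the number of heads. Then $\Pr[J\geq i]=Z^{-i}$ for each $i\leq r$. Hence the random integer $T\equiv y_0+y_1+\dots+y_J$ has mean $y$. It also satisfies $U\leq T\leq2U+rZ\leq3U$.

Now use Step~1 to decide an event whose conditional probability is $T\delta$. The overall probability of this event is $y\delta=x$. We have used at most $r+7s=10s$ flips.~$\blacksquare$

\head{Proof of Theorem 2:} Let $m\in\mathcal N$. The procedure begins with $N$ flips of the first coin.

\head{Step 1:} {\it Describe how one string can be split.}

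\gap Define $\pi\equiv(b/c)^N\leq2^{-N}$ and $\varepsilon\equiv1/(Lc^N)$. A string $\sigma$ with $k$ heads has probability $\pi_\sigma=a^kb^{N-k}/c^N$. This is a multiple of $\varepsilon$, and by \eqref{eq:facts} it lies in $[\pi,\frac54\pi]$. Since $\pi/\varepsilon=Lb^N\geq2^{7s+3}$, we have $\varepsilon\leq\eta\pi/8$.

Let $w$ be a multiple of $\varepsilon$ in $[\frac54\eta\pi,2\eta\pi]$. Then $w/\pi_\sigma$ lies in $[\eta,2\eta]$. It is a multiple of $1/(La^kb^{N-k})$, and therefore of $1/D$. By Lemma~3, with at most $10s$ further flips we can split $\sigma$ into two events, one of which has unconditional probability $w$.

\head{Step 2:} {\it Choose the strings that will be split.}

\gap Let $K\equiv\lceil4/\eta\rceil\leq5\cdot2^{7s}$. By the choice of $N$,
\begin{equation}\label{eq:room}
\tfrac54K\pi+\tfrac32K\eta\pi\leq2K\pi\leq10\cdot2^{7s-N}\leq\frac1n\leq\frac1m.
\end{equation}
List the strings in any order, and let $S_i$ be the total probability of the first $i$ of them, with $S_0=0$. For each $j\in\{1,\dots,m-1\}$, let $i_j$ be the largest $i$ such that
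\[
S_i\leq\frac jm-\tfrac32K\eta\pi .
\]
This index exists by \eqref{eq:room}. The strings after position $i_j$ have total probability at least $\frac1m$, so by \eqref{eq:room} there are at least $K$ of them. Let {\it block $j$} consist of the $K$ strings that directly follow position $i_j$.

By \eqref{eq:room} again, $S_{i_j+K}\leq\frac jm+\frac54K\pi\leq\frac{j+1}m-\frac32K\eta\pi$. Thus $i_j+K\leq i_{j+1}$ whenever $j\leq m-2$. The blocks are therefore disjoint and appear in order.

\head{Step 3:} {\it Conclude.}

\gap Let $\Delta_j\equiv\frac jm-S_{i_j}$, which is a multiple of $\varepsilon$ because $m$ divides $L$. By the maximality of $i_j$ and $K\eta\geq4$,
\[
\tfrac32K\eta\pi\leq\Delta_j<\tfrac32K\eta\pi+\tfrac54\pi\leq\tfrac{29}{16}K\eta\pi .
\]
Write $\Delta_j$ as a sum of $K$ multiples of $\varepsilon$, each within $\varepsilon$ of $\Delta_j/K$. Since $\varepsilon\leq\eta\pi/8$, each summand lies in $[\frac54\eta\pi,2\eta\pi]$. Match the summands with the strings of block $j$. Using Step~1, split each of these strings so that face $j$ receives its summand and face $j+1$ receives the rest.

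Give the strings before block~1 to face~1, the strings between blocks $j-1$ and $j$ to face~$j$, and the strings after block $m-1$ to face~$m$. For each $j<m$, the first $j$ faces then have total probability $S_{i_j}+\Delta_j=\frac jm$. So the procedure rolls $m$.

Its depth is at most $N+10s=\lceil\log n\rceil+17s+4$. Since $s\leq\sqrt{\log L}+9$, this is at most $\log n+17\sqrt{\log L}+158$. The coins are rational and do not depend on $m$.~$\blacksquare$

\section{Appendix 4}

This appendix proves Theorem~3.

\head{Proof:} Suppose that the coins $p_1$ and $p_2$, possibly equal, roll each member of the menu in at most $d$ flips. Write $\|F\|$ for the sum of the absolute values of the coefficients of a polynomial $F$. We show that $R\leq2^{10d^2}$.

\head{Step 1:} {\it Introduce the relations satisfied by the coins.}

\gap Treat the two biases as variables $x$ and $y$. The probability of each face is then a polynomial in $\Z[x,y]$ of total degree at most $d$. For each die, these polynomials sum to $1$. Since $\|x\|+\|1-x\|=3$, induction on the depth shows that their norms sum to at most $3^d$.

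Let $\mathcal F$ be the set of differences between two face polynomials of the same die. Each member of $\mathcal F$ vanishes at $(p_1,p_2)$ and has norm at most $3^d$. Some $F\in\mathcal F$ is nonzero, as otherwise $m$ times an integer polynomial would equal $1$. Fix such an $F$.

\head{Step 2:} {\it If the members of $\mathcal F$ have a nonconstant common factor, then $R\leq3^d$.}

\gap By Gauss's lemma, there is such a factor $g$ that divides each member in $\Z[x,y]$. Let $q$ be a prime that divides some $m\in\mathcal N$. Suppose that $g$ has a zero over the algebraic closure of $\mathbb F_q$. At this zero, all $m$ face polynomials take a common value $\alpha$, so $1=m\alpha=0$. This is impossible, so $g$ is constant modulo $q$.

Hence $R$ divides the coefficient of the lexicographically leading monomial of $g$. That coefficient divides the corresponding leading coefficient of $F$, so $R\leq3^d$.

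\head{Step 3:} {\it Otherwise, $R\leq27^{2d^2}$.}

\gap Let $\phi_1,\dots,\phi_k$ be the distinct irreducible factors of $F$ over $\mathbb Q$, so that $1\leq k\leq d$. For each $i$, choose $G_i\in\mathcal F$ that is not divisible by $\phi_i$. Draw $\lambda_1,\dots,\lambda_k$ independently and uniformly from $\{0,\dots,d\}$. Each $\phi_i$ divides $G\equiv\sum_j\lambda_jG_j$ with probability at most $\frac1{d+1}$. So for some draw, $G$ is coprime to $F$. Moreover, $\|G\|\leq d^23^d\leq9^d$.

Since $F$ and $G$ are coprime and have a common zero, at least one of them involves $y$. Their resultant with respect to $y$ is thus a nonzero member of $\Z[x]$ that vanishes at $p_1$. Expanding the Sylvester determinant shows that its norm is at most $\|F\|^d\|G\|^d\leq27^{d^2}$. If $c_1$ is its leading coefficient, then $c_1p_1$ is an algebraic integer. In the same way, there is an integer $c_2$ with $0<|c_2|\leq27^{d^2}$ such that $c_2p_2$ is an algebraic integer.

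For each $m\in\mathcal N$, the number $\frac1m$ is the value at $(p_1,p_2)$ of an integer polynomial of degree at most $d$. So $(c_1c_2)^d/m$ is a rational algebraic integer, which means that it is an integer. Every prime that divides $L$ therefore divides $c_1c_2$, and $R\leq27^{2d^2}$.

In both cases $R\leq2^{10d^2}$.~$\blacksquare$

\section{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Akiyama, S., Frougny, C., and Sakarovitch, J. (2008). Powers of rationals modulo 1 and rational base number systems. {\it Israel Journal of Mathematics} 168.
\item Borwein, P., Dobrowolski, E., and Mossinghoff, M. J. (2007). Lehmer's problem for polynomials with odd coefficients. {\it Annals of Mathematics} 166.
\item Feldman, D., Impagliazzo, R., Naor, M., Nisan, N., Rudich, S., and Shamir, A. (1993). On dice and coins: Models of computation for random generation. {\it Information and Computation} 104.
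\item Gargano, L. and Vaccaro, U. (1999). Efficient generation of fair dice with few biased coins. {\it IEEE Transactions on Information Theory} 45.
\item Han, T. S. and Hoshi, M. (1997). Interval algorithm for random number generation. {\it IEEE Transactions on Information Theory} 43.
\item Itoh, T. (1996). Simulating fair dice with biased coins. {\it Information and Computation} 126.
\item Knuth, D. E. and Yao, A. C. (1976). The complexity of nonuniform random number generation. In {\it Algorithms and Complexity: New Directions and Recent Results}. Academic Press.
\item Mahler, K. (1961). On the zeros of the derivative of a polynomial. {\it Proceedings of the Royal Society of London, Series A} 264.
\item Szalkai, I. and Velleman, D. (1993). Versatile coins. {\it American Mathematical Monthly} 100.
\item Uehara, R. (1995). Efficient simulations by a biased coin. {\it Information Processing Letters} 56.
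\item von Neumann, J. (1951). Various techniques used in connection with random digits. {\it National Bureau of Standards Applied Mathematics Series} 12.
\end{list}

\end{document}
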